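\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Short proofs for the multidegree of bifiltered $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gr}{\mathrm{gr}^F}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\maketitle

\begin{abstract}
R. Arcadias attached a multidegree to a bifiltered module over the Weyl algebra and proved that it is independent of the good bifiltration. We derive this theorem from one application of the Zassenhaus lemma and the ascending chain condition over a polynomial ring. We also give a direct proof of his formula for the multidegree of the hypergeometric system $M_A(\beta)$ in the Cohen-Macaulay case. This proof is valid for every $\beta$, and $A$ need not be pointed. Finally we show that for generic $\beta$ the formula holds without the Cohen-Macaulay assumption, which answers a question of Arcadias.
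\end{abstract}

\section*{Introduction}

Let $M$ be a finitely generated left module over the Weyl algebra
\[
D=\C[x_1,\dots,x_m,t_1,\dots,t_n]\langle\partial_{x_1},\dots,\partial_{x_m},\partial_{t_1},\dots,\partial_{t_n}\rangle .
\]
The order filtration $F$ and the $V$-filtration along $t=0$ make $D$ a bifiltered ring. Building on the commutative theory of E. Miller and B. Sturmfels \cite{MS}, R. Arcadias \cite{A1} associated with a good bifiltration of $M$ a polynomial $\mathcal C_{F,V}(M;T_1,T_2)$, the multidegree. His main theorem (\cite{A1}, Theorem 3.1) says that it depends only on $M$. He then computed it for hypergeometric systems (\cite{A1}, Theorems 5.1 and 5.2). Our purpose is to give simpler proofs of both results.

The proof of invariance in \cite{A1} follows Y. Laurent and T. Monteiro Fernandes \cite{LM}. The later account \cite{A2} refers back to it, and we know of no other. It first treats adjacent bifiltrations by two exact sequences, and then bifiltrations at bounded distance in the $F$-direction by induction. The general case is reached through a saturated bifiltration, which is shown to be good by means of a noncommutative Rees algebra. Supports and multiplicities are followed separately through these steps.

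Section 1 contains the commutative preliminaries. In Section 2 we compare two good bifiltrations in a single step. The graded module of one is cut into finitely many pieces, and the same pieces make up a submodule of the graded module of the other. No auxiliary bifiltration has to be proved good, and the invariance of characteristic cycles is not assumed. From \cite{A1} we keep the graded module itself, the reduction to multiplicities, and the plan of proving one inequality and concluding by symmetry. Matching subquotients in the manner of Zassenhaus is a classical device for two good filtrations, see for instance D. Vogan \cite{V}, Section 2. There each filtration bounds the other. The point here is that a bound on one side is enough.

Section 3 gives a criterion for reading the graded module off the principal symbols. In Section 4 we apply it to the hypergeometric system of a $d\times n$ matrix $A$ and obtain, in the Cohen-Macaulay case,
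\begin{equation}\label{formula}
\mathcal C_{F,V}(M_A(\beta);T_1,T_2)=\vol(A)\,T_1^d(T_1+T_2)^{n-d}
=\vol(A)\sum_{j=d}^n\binom{n-d}{j-d}T_1^jT_2^{n-j}.
\end{equation}
As in \cite{A1}, and before it in the book of M. Saito, B. Sturmfels and N. Takayama \cite{SST}, the symbols of the Euler operators are used as a regular sequence. But we need neither the description of initial ideals for generic $\beta$ (\cite{SST}, Theorem 3.1.3) nor the comparison of codimensions by changes of weight (\cite{A1}, Proposition 5.2). The assumptions that $\beta$ is generic and that $A$ is pointed disappear with them, and so does the separate homogeneous case.

Section 4.2 is a supplement on which these proofs do not depend. It establishes (\ref{formula}) for generic $\beta$ without the Cohen-Macaulay assumption, as asked in \cite{A2}, Question 3.1.

\section{Multidegree for bigraded modules over a polynomial ring}

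Let $S$ be a polynomial ring over a field, whose variables $z_i$ have arbitrary degrees in $\Z^2$. Let $N$ be a finitely generated bigraded $S$-module. Its \emph{$K$-polynomial} $K(N)\in\Z[T_1^{\pm1},T_2^{\pm1}]$ is computed from a finite bigraded free resolution: a basis element of bidegree $(q,k)$ in homological degree $i$ contributes $(-1)^iT_1^qT_2^k$.

We use two textbook facts. First, $K(N)$ is independent of the resolution. Second, if $N=L/L'$ with $L$ free, then $K(N)$ is unchanged when $L'$ is replaced by its initial submodule for a term order (\cite{MS}, Theorems 8.34 and 8.36). By the horseshoe lemma, $K$ is additive on short exact sequences.

Let $\widehat K(N)\in\Z[[T_1,T_2]]$ be obtained from $K(N)$ by substituting $1-T_i$ for $T_i$. We write $O(c)$ for a series without terms of total degree less than $c$.

\begin{definition}
The multidegree $\mathcal C(N)$ is the homogeneous part of $\widehat K(N)$ of degree $\codim N$. We set $\mathcal C(0)=0$.
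\end{definition}

For a prime $\p$ of $S$, let $\ell_\p(N)\in\N\cup\{\infty\}$ be the length of the $S_\p$-module $N_\p$. It is additive on short exact sequences and ignores the grading. The following is known (\cite{MS}, Section 8.5); we include the proof.

\begin{prop}\label{comm}
\begin{enumerate}
\item $\widehat K(N)=O(\codim N)$.
\item The function $\p\mapsto\ell_\p(N)$ determines $\codim N$ and $\mathcal C(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N\ne0$ and $c=\codim N$. A shift of the grading multiplies $\widehat K$ by $1+O(1)$.

1) Passing to an initial submodule also preserves $c$, so we may assume that $N$ is a sum of shifted quotients of $S$ by monomial ideals. It then has a finite filtration whose factors are shifts of modules $S/(z_i: i\in I)$ with $|I|\ge c$. By the Koszul resolution, the $K$-polynomial of such a module is $\prod_{i\in I}(1-T^{\deg z_i})$, and each factor of this product vanishes at $T=(1,1)$.

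2) The number $c$ is the least height of a prime with $\ell_\p(N)\neq0$. Take a finite filtration of $N$ whose factors are shifts of modules $S/\p$, with $\p$ a bihomogeneous prime. These primes have height at least $c$, and one of height $c$ occurs $\ell_\p(N)$ times. By 1), $\mathcal C(N)=\sum\ell_\p(N)\,\mathcal C(S/\p)$, the sum being over those of height $c$.
\end{proof}

\section{Invariance of the multidegree for bifiltered $D$-modules}

For $q,k\in\Z$, let $F_{q,k}(D)$ be spanned by the monomials $x^\alpha t^\nu\partial_x^\gamma\partial_t^\mu$ with $|\gamma|+|\mu|\le q$ and $|\mu|-|\nu|\le k$. A \emph{good bifiltration} of $M$ is a family of the form
\[
F_{q,k}(M)=\sum_iF_{q-q_i,k-k_i}(D)\,e_i ,
\]
where the $e_i$ are finitely many generators of $M$ and $q_i,k_i\in\Z$. Note that $F_{q,k}(M)=0$ for $q<\min q_i$. Put
\[
G(M)=\bigoplus_{q,k}F_{q,k}(M)/F_{q-1,k}(M).
\]
This is the module denoted by $\gr(\mathcal R_V(M))$ in \cite{A1}. The monomial basis of $D$ shows that $S=G(D)$ is the commutative polynomial ring $\C[x,t,\eta,\xi,\theta]$. Here $x_i$, $t_i$, $\eta_i$, $\xi_i$, $\theta$ are the classes of $x_i$, $t_i$, $\partial_{x_i}$, $\partial_{t_i}$, $1$ in the respective bidegrees
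\[
(0,0),\quad(0,-1),\quad(1,0),\quad(1,1),\quad(0,1).
\]
The classes of the $e_i$ generate $G(M)$ over $S$. Let $\K=\C(x)$.

\begin{definition}
$\mathcal C_{F,V}(M;T_1,T_2)=\mathcal C(\K\otimes_{\C[x]}G(M))$, the right side being computed over $\K[t,\eta,\xi,\theta]$.
\end{definition}

This is the multidegree of \cite{A1}. There the $K$-polynomial is read from the shifts of a bifiltered free resolution of $M$, and one keeps the terms of degree $\codim(\K\otimes G(M))$ after the same substitution. Such a resolution is exact on each $F_{q,k}$. Hence $\K\otimes G(-)$ turns it into a bigraded free resolution with the same shifts, and the two definitions agree.

Now let $M'\subset M$ be $D$-modules with good bifiltrations $F'$ and $F$ respectively, such that $F'_{q,k}\subset F_{q,k}$ for all $q,k$. For $j\in\Z$, define $U_j\subset G(M)$ and $W_j\subset G(M')$ by
\[
(U_j)_{q,k}=\text{image of }F_{q,k}\cap F'_{q+j,k},\qquad
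(W_j)_{q,k}=\text{image of }F_{q-j,k}\cap F'_{q,k}.
\]
These are $S$-submodules, since $F$ and $F'$ are compatible with the bifiltration of $D$. The inclusion $F'\subset F$ gives
\[
0=U_{-1}\subset U_0\subset U_1\subset\cdots,\qquad G(M')=W_0\supset W_1\supset\cdots .
\]

\begin{lemma}\label{key}
For each $j\ge0$ there is an $S$-linear isomorphism $U_j/U_{j-1}\to W_j/W_{j+1}$ of bidegree $(j,0)$. Moreover there is an $r\geq 0$ such that $U_j=U_r$ and $W_j=0$ for all $j>r$.
\end{lemma}

\begin{proof}
The space $Z=F_{q,k}\cap F'_{q+j,k}$ maps onto $(U_j/U_{j-1})_{q,k}$ and onto $(W_j/W_{j+1})_{q+j,k}$. Both maps have kernel
\[
Z\cap(F_{q-1,k}+F'_{q+j-1,k}).
\]
Indeed, both kernels lie in this space by definition. Conversely, let $y=a+b\in Z$ with $a\in F_{q-1,k}$ and $b\in F'_{q+j-1,k}$. Then $b=y-a\in F_{q,k}$, so the class of $y$ in $G(M)$ lies in $U_{j-1}$. Likewise $a=y-b\in F'_{q+j,k}$, so the class of $y$ in $G(M')$ lies in $W_{j+1}$. The resulting bijection is $S$-linear, because on both sides the class of an operator $P$ sends the class of $y$ to that of $Py$.

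Since $G(M)$ is noetherian, the chain $(U_j)$ is constant from some index $r$ on. By the isomorphisms, $W_{r+1}=W_{r+2}=\cdots$. But for fixed $(q,k)$ and large $j$ we have $F_{q-j,k}=0$, hence $(W_j)_{q,k}=0$. Thus $W_{r+1}=0$.
\end{proof}

\begin{theo}[\cite{A1}, Theorem 3.1]\label{inv}
All good bifiltrations of a finitely generated $D$-module $M$ give the same multidegree $\mathcal C_{F,V}(M;T_1,T_2)$.
\end{theo}

\begin{proof}
Let $F$ and $F'$ be two of them, and write $M'$ for $M$ endowed with $F'$. The finitely many generators defining $F'$ lie in some term of $F$, so there is an integer $c$ with $F'_{q,k}\subset F_{q+c,k+c}$ for all $q,k$. Reindexing $F$ only shifts the grading of $G(M)$, so to compare lengths we may take $c=0$. For every prime $\p$ of $S$, Lemma \ref{key} gives
\[
\ell_\p(G(M'))=\sum_{j=0}^r\ell_\p(W_j/W_{j+1})=\sum_{j=0}^r\ell_\p(U_j/U_{j-1})=\ell_\p(U_r)\le\ell_\p(G(M)).
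\]
Exchanging $F$ and $F'$, we get equality. Since $\K\otimes S$ is a localization of $S$, the modules $\K\otimes G(M)$ and $\K\otimes G(M')$ also have the same length at every prime. Proposition \ref{comm} concludes the proof.
\end{proof}

\paragraph{Remark 2.1.} The proof shows equally that $\mathcal C(G(M))$, the variant without $\K$ used in \cite{A2}, is an invariant of $M$.

\section{A criterion for nicely bifiltered $D$-modules}

Write $F_q(M)=\bigcup_kF_{q,k}(M)$ and $V_k(M)=\bigcup_qF_{q,k}(M)$. Following \cite{A1}, the bifiltration is called \emph{nice} if $F_q(M)\cap V_k(M)=F_{q,k}(M)$ for all $q,k$.

We regard $\gr(D)=\C[x,t,\eta,\xi]$ as a bigraded subring of $S$, and denote by $\sigma(P)\in\gr(D)$ the principal symbol of $P$.

\begin{definition}
A non-zero operator $P$ is \emph{pure} of bidegree $(q,k)$ if $P\in F_{q,k}(D)$ and $\sigma(P)$ is bihomogeneous of bidegree $(q,k)$.
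\end{definition}

The class of such an operator in $S_{q,k}$ is $\sigma(P)$; it does not involve $\theta$.

\begin{lemma}\label{nice}
Let $M=D/I$ carry the quotient bifiltration. Let $J\subset\gr(D)$ be an ideal generated by symbols of pure elements of $I$, and let $B=\gr(D)/J$. Then $G(M)$ is a quotient of $B[\theta]$. If $J=\gr(I)$, then $G(M)=B[\theta]$ and the bifiltration is nice.
\end{lemma}

\begin{proof}
The surjection $S\to G(M)$ kills $J$, which is the first assertion. If $J=\gr(I)$, consider the natural maps
\[
B[\theta]_{q,k}=\bigoplus_{l\le k}B_{q,l}\,\theta^{k-l}\ \twoheadrightarrow\ G(M)_{q,k}\ \to\ F_q(M)/F_{q-1}(M)=\bigoplus_lB_{q,l}.
\]
Their composite sets $\theta=1$, so it is injective. Hence the first map is bijective and the second is injective. The latter means that $F_{q,k}(M)\cap F_{q-1}(M)=F_{q-1,k}(M)$ for all $q,k$. So an element of $F_q(M)\cap F_{q',k}(M)$ with $q'>q$ lies in $F_{q'-1,k}(M)$, and by repetition in $F_{q,k}(M)$.
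\end{proof}

\section{The multidegree of hypergeometric systems}

We now take the $V$-filtration along the origin. Thus $m=0$, $\K=\C$ and $S=\C[t,\xi,\theta]$, and we write $\partial_j$ for $\partial_{t_j}$. Let $A=(a_{ij})$ be a $d\times n$ integer matrix whose columns $a_1,\dots,a_n$ generate the group $\Z^d$, and let $\beta\in\C^d$. Put
\[
I_A=(\partial^u-\partial^v:\ u,v\in\N^n,\ Au=Av)\subset\C[\partial],\qquad E_i=\sum_ja_{ij}t_j\partial_j .
\]
For $0\le i\le d$ consider, with its quotient bifiltration, the module
\[
N_i=D/\bigl(DI_A+D(E_1-\beta_1)+\dots+D(E_i-\beta_i)\bigr).
\]
The hypergeometric system is $M_A(\beta)=N_d$. The $E_i$ commute with each other, and $\partial^uE_i=(E_i+(Au)_i)\partial^u$. Therefore right multiplication by $E_i-\beta_i$ induces a $D$-linear endomorphism $\varepsilon_i$ of $N_{i-1}$, whose cokernel is $N_i$.

The commutative counterparts of the $N_i$ are the rings
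\[
B_i=\C[t,\xi]/(\gr(I_A),f_1,\dots,f_i),\qquad f_i=\sum_ja_{ij}t_j\xi_j .
\]
An element of $\C[\partial]$ of order $q$ is pure of bidegree $(q,q)$, and $E_i-\beta_i$ is pure of bidegree $(1,0)$ with symbol $f_i$. By Lemma \ref{nice}, $G(N_i)$ is a quotient of $B_i[\theta]$. Since $DI_A=\bigoplus_\nu t^\nu I_A$, we have $\gr(N_0)=B_0$, and so $G(N_0)=B_0[\theta]$.

Let $\Gamma=\C[\partial,h]/H(I_A)$, where $H(I_A)$ is the homogenization of $I_A$. Let $\vol(A)$ be $d!$ times the Euclidean volume of the convex hull of $0,a_1,\dots,a_n$. It is classical that the projective toric variety $\operatorname{Proj}\Gamma$ has dimension $d$ and degree $\vol(A)$ (\cite{GKZ}, Chapter 6, Theorem 2.3). As $h$ is not a zero-divisor, $\Gamma/h\Gamma=\C[\xi]/\gr(I_A)$ has Hilbert series $p(T)/(1-T)^d$, where $p$ is a polynomial with $p(1)=\vol(A)$. Extending a graded free resolution of this ring from $\C[\xi]$ to $S$, where each $\xi_j$ has bidegree $(1,1)$, gives $K(B_0[\theta])=p(T_1T_2)(1-T_1T_2)^{n-d}$. Hence, as in \cite{A1},
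\begin{equation}\label{start}
\widehat K(B_0[\theta])=\vol(A)(T_1+T_2)^{n-d}+O(n-d+1).
\end{equation}

The next lemma is the dimension count behind the holonomicity of $M_A(\beta)$. It goes back to A. Adolphson \cite{Ad}. Our proof is a version of the orbit-by-orbit counts of M. Schulze and U. Walther \cite{SW} and of C. Berkesch, S. Griffeth and E. Miller \cite{BGM}.

\begin{lemma}\label{dim}
$\dim B_d\le n$.
\end{lemma}

\begin{proof}
For $\tau\subset\{1,\dots,n\}$, let $X_\tau$ be the set of zeros $\xi$ of $\gr(I_A)$ whose non-zero coordinates are exactly those indexed by $\tau$. Suppose $X_\tau\neq\emptyset$, and let $\rho$ be the rank of $(a_j)_{j\in\tau}$.

Let $u,v\in\N^\tau$ with $Au=Av$. Then $|u|=|v|$, since otherwise the symbol of $\partial^u-\partial^v$ would be a single term, which vanishes nowhere on $X_\tau$. Hence $\xi^{u-v}=1$ on $X_\tau$. The vectors $u-v$ form a lattice of rank $|\tau|-\rho$, so $\dim X_\tau\le\rho$.

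For fixed $\xi\in X_\tau$, the equations $f_1=\dots=f_d=0$ read $\sum_{j\in\tau}t_j\xi_ja_j=0$, a linear system of rank $\rho$ in $t$. So the part of $\operatorname{Spec}B_d$ above $X_\tau$ has dimension at most $\rho+(n-\rho)$.
\end{proof}

\subsection{The Cohen-Macaulay case}

\begin{theo}\label{CM}
If the ring $\Gamma=\C[\partial,h]/H(I_A)$ is Cohen-Macaulay, then for every $\beta\in\C^d$ the bifiltration of $M_A(\beta)$ is nice and formula (\ref{formula}) holds.
\end{theo}

This contains \cite{A1}, Theorem 5.2. It also contains \cite{A1}, Theorem 5.1, because $\Gamma=(\C[\partial]/I_A)[h]$ when $I_A$ is homogeneous.

\begin{proof}
The ring $B_0=(\Gamma/h\Gamma)[t]$ is Cohen-Macaulay of dimension $n+d$, and is graded by the total degree in $t,\xi$. By Lemma \ref{dim} the quadrics $f_1,\dots,f_d$ are part of a homogeneous system of parameters. In a Cohen-Macaulay ring such elements form a regular sequence (\cite{BH}, Section 2.1).

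We show by induction that $\gr(N_i)=B_i$. If this holds for $i-1$ and $y\in N_{i-1}$ has principal symbol $\bar y\neq0$, then $f_i\bar y\neq0$, so $f_i\bar y$ is the principal symbol of $\varepsilon_i(y)$. Thus the symbols of the image of $\varepsilon_i$ span $f_iB_{i-1}$, and $\gr(N_i)=B_{i-1}/f_iB_{i-1}=B_i$.

By Lemma \ref{nice}, the bifiltration of $N_d$ is nice and $G(N_d)=B_d[\theta]$, which has codimension $n$. Since $f_i$ is a non-zero-divisor of bidegree $(1,0)$ on $B_{i-1}[\theta]$, additivity gives $K(B_d[\theta])=(1-T_1)^dK(B_0[\theta])$. Now (\ref{formula}) follows from (\ref{start}).
\end{proof}

\paragraph{Example 1.} The matrix $A=(1\ \ {-1})$ is not pointed. Here $I_A=(\partial_1\partial_2-1)$ and $\Gamma$ is a hypersurface ring. For every $\beta$ we get $G(M_A(\beta))=S/(\xi_1\xi_2,\,t_1\xi_1-t_2\xi_2)$. The $K$-polynomial is $(1-T_1)(1-T_1^2T_2^2)$ and the multidegree is $2T_1(T_1+T_2)$.

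\subsection{The general case}

Without the Cohen-Macaulay assumption $f_i$ may be a zero-divisor. Lemma \ref{key} shows that the resulting error does not reach the multidegree, provided $\varepsilon_i$ is injective. Related cancellations are used for characteristic cycles by Schulze and Walther \cite{SW}, who compute these cycles for generic $\beta$ when $A$ is pointed, and by S. Tan \cite{T}.

\begin{lemma}\label{gen}
For $\beta$ in a non-empty Zariski open subset of $\C^d$, all the $\varepsilon_i$ are injective.
\end{lemma}

\begin{proof}
Fix $i$. Let $R=\C[s_1,\dots,s_i]$ act on $N_0$, with $s_j$ acting as right multiplication by $E_j$. For the filtration of $N_0$ by the $R$-modules $R\cdot F_q(N_0)$, the graded module is cyclic over $R[t,\xi]$. By generic freeness (\cite{E}, Theorem 14.4), there is a non-zero $g\in R$ such that all its graded pieces become free over $R[1/g]$. So $N_0[1/g]$ is free over $R[1/g]$.

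Suppose $g(\beta_1,\dots,\beta_i)\ne0$. Then $N_{i-1}[1/g]$ is free over a localization of $\C[s_i]$, so $\varepsilon_i=s_i-\beta_i$ is injective on it. Each element of $\ker\varepsilon_i\subset N_{i-1}$ is therefore killed by a power of $g$. But $g$ acts on this kernel as the non-zero scalar $g(\beta_1,\dots,\beta_i)$, so the kernel is zero.
\end{proof}

\begin{theo}
Formula (\ref{formula}) holds whenever all the $\varepsilon_i$ are injective. In particular it holds for every $A$ and generic $\beta$.
\end{theo}

\begin{proof}
Fix $i\geq1$ and put $c=n-d+i$. Dividing a graded ring by one quadric lowers its dimension by at most one, so Lemma \ref{dim} gives $\dim B_i\le n+d-i$. That is, $\codim B_i[\theta]\ge c$.

Apply Lemma \ref{key} to $M=N_{i-1}$ and $M'=\varepsilon_i(M)$, with $F'_{q,k}=\varepsilon_i(F_{q-1,k})$. Put $Q_j=U_j/U_{j-1}$. Since $\varepsilon_i$ is injective,
\[
T_1K(G(M))=K(G(M'))=\sum_{j=0}^rT_1^jK(Q_j).
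\]
Let $U$ be the kernel of the surjection $G(M)\to G(N_i)$. In bidegree $(q,k)$ it consists of the classes of the elements $y\in F_{q,k}\cap M'$, so it contains $U_r$. Additivity and the preceding equality give
\begin{equation}\label{error}
K(G(N_i))=(1-T_1)K(G(M))+\sum_{j=1}^r(T_1^j-1)K(Q_j)-K(U/U_r).
\end{equation}

We have $U_0=f_iG(M)$, so $G(M)/U_0$ is a quotient of $B_i[\theta]$. Hence the $Q_j$ with $j\geq1$, and also $U/U_r$, are $B_i[\theta]$-modules, of codimension at least $c$. Moreover any $y\in F_{q,k}\cap M'$ lies in some $F'_{q+j,k+l}$ with $j,l\ge0$, and then $\theta^l$ times its class lies in $U_j\subset U_r$. So $U/U_r$ is supported in $\theta=0$ and has codimension at least $c+1$. By Proposition \ref{comm}, equation (\ref{error}) yields
\[
\widehat K(G(N_i))=T_1\widehat K(G(N_{i-1}))+O(n-d+i+1).
\]
Starting from (\ref{start}), we reach $\widehat K(G(N_d))=\vol(A)T_1^d(T_1+T_2)^{n-d}+O(n+1)$. The part of degree $n$ is non-zero, so $\codim G(N_d)\le n$ by Proposition \ref{comm}. Lemma \ref{dim} gives the opposite inequality, and (\ref{formula}) follows.
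\end{proof}

\paragraph{Example 2.} For
$A=\left(\begin{smallmatrix}1&1&1&1\\0&1&3&4\end{smallmatrix}\right)$
the ring $\Gamma$ is not Cohen-Macaulay, and $\vol(A)=4$. The theorem gives $4T_1^2(T_1+T_2)^2$ for generic $\beta$, in agreement with the computation of \cite{A1}, Example 3. That computation finds a different value at $\beta=(1,2)$, so a condition on $\beta$ is needed.

\end{document}
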